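\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\title{Stable limit laws for long range cookie random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider cookie random walks with bounded jumps on $\Z$ and on strips. Each site carries a bounded number of random cookies, whose drifts may have either sign. When the expected total drift $\delta$ exceeds $1$, we determine the limit distribution of the walk in terms of a stable law of index $\min(\delta/2,2)$. For $1<\delta<4$, the same limit holds in almost every fixed environment.
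\end{abstract}
\maketitle

\section{Introduction}
A cookie random walk, or excited random walk, uses special jump distributions, called cookies, during its first few visits to each site. At later visits its steps have mean zero. A transient walk of this kind occasionally turns back and eats all the cookies in a long interval, which it must then cross without any help. These rare events decide how fast the walk grows and how much it fluctuates.

The model goes back to Benjamini and Wilson \cite{BW} and Zerner \cite{Z05}. For nearest-neighbour walks on $\Z$, the expected total drift $\delta$ determines the averaged limit law. This was shown by Basdevant and Singh \cite{BS2}, Kosygina and Zerner \cite{KZ08} and Kosygina and Mountford \cite{KM}; see also \cite{KP,KZ13}. Their proofs encode the crossings of successive edges as a branching process, a description which is lost when the walk can bypass an edge. For cookies with non-negative drifts, transience was characterised by Zerner \cite{Z06} on strips and by Davis and Peterson \cite{DP} for long jumps. Collevecchio, Hamza and Nguyen \cite{CHN} gave a sufficient condition for positive speed with long forward jumps, and Nguyen \cite{Ng} found the exact condition for walks that are skip-free to the right. Davis and Peterson conjectured that, under suitable assumptions, the other results governed by $\delta$ also survive long jumps (see the paragraph before Conjecture 1.8 in \cite{DP}).

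Here we prove this for the limit laws in the whole regime $\delta>1$, assuming bounded jumps and uniform ellipticity. We allow long jumps in both directions, cookies of both signs and strips of any width. In the non-Gaussian regime we also prove a quenched limit theorem, which to our knowledge is new even for nearest-neighbour walks. As in \cite{CHN}, we merge sites into ``mega vertices'' and work with arrow systems.

\section{Main results}
Let $\Gamma$ be a finite connected graph with a distinguished vertex $g_0$. The walk moves on the Cartesian product $\Z\times\Gamma$, which is $\Z$ when $\Gamma$ is a single vertex. Fix $M\ge1$ and a deterministic transition kernel $q_0$. An environment $\omega$ assigns to each site $z$ probability measures $q_1(z,\cdot),\dots,q_M(z,\cdot)$, the cookies at $z$. Put $q_i=q_0$ for $i>M$. Under the quenched law $\P_\omega$, the walk starts at $Y_0=(0,g_0)$ and
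$$\P_\omega(Y_{t+1}=z\mid Y_0,\dots,Y_t)=q_i(Y_t,z),\qquad i=\#\{s\le t:Y_s=Y_t\}.$$
We write $\P$ for the law averaged over $\omega$, and $\langle q_i(z,\cdot)\rangle$ for the mean increment of the first coordinate.

\begin{assumption}\label{as1}
There are an integer $L\ge2$ and $\kappa>0$ such that, a.s. for all $z$ and $i\ge0$, a jump with law $q_i(z,\cdot)$ changes the first coordinate by at most $L$, and goes to each neighbour of $z$ with probability at least $\kappa$.
\end{assumption}

\begin{assumption}\label{as2}
The kernel $q_0$ is invariant under translations of $\Z$, and $\langle q_0(z,\cdot)\rangle=0$ for all $z$. The families of cookies on the sections $\{x\}\times\Gamma$, translated back to $x=0$, are i.i.d.
\end{assumption}

The \emph{expected total drift} is
$$\delta=\E\sum_{g\in\Gamma}\sum_{i=1}^M\big\langle q_i((0,g),\cdot)\big\rangle .$$
Let $X_t$ be the first coordinate of $Y_t$ and let $H_n=\inf\{t:X_t\ge n\}$. Set $a_n=n^{2/\delta}$ if $\delta<4$, $a_n=\sqrt{n\log n}$ if $\delta=4$, and $a_n=\sqrt n$ if $\delta>4$.

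\begin{thm}\label{main}
Suppose that Assumptions \ref{as1} and \ref{as2} hold and $\delta>1$. Then $X_t\to\infty$ a.s. There is a non-degenerate stable variable $Z$ of index $\min(\delta/2,2)$, totally skewed to the right when $\delta<4$, such that the following hold under $\P$.
\begin{itemize}
\item[i.] If $1<\delta<2$, then $Z>0$, $H_n/a_n\Rightarrow Z$ and $X_t/t^{\delta/2}\Rightarrow Z^{-\delta/2}$.
\item[ii.] If $\delta=2$, there are $a>0$ and a continuous increasing function $\mu(x)\sim a\log x$ such that, with $\chi$ defined by $\chi(t)\mu(\chi(t))=t$,
$$\frac{H_n-n\mu(n)}{n}\Rightarrow Z,\qquad \frac{X_t-\chi(t)}{t/\log^2t}\Rightarrow-\frac Z{a^2}.$$
\item[iii.] If $\delta>2$, then $Z$ is centred, $X_t/t$ converges a.s. to a constant $v>0$, and
$$\frac{H_n-n/v}{a_n}\Rightarrow Z,\qquad \frac{X_t-vt}{a_t}\Rightarrow-v^{1+\max(2/\delta,1/2)}Z.$$
\end{itemize}
\end{thm}

\begin{thm}\label{quenched}
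If in addition $\delta<4$, then for almost every $\omega$ the limits in Theorem \ref{main} hold under $\P_\omega$, with the same centring, the same scaling and the same $Z$.
\end{thm}

\begin{Ex}
On $\Z$, let $q_0$ be the simple symmetric walk. Give each site one cookie, which produces the jumps $-1$, $1$ and $k\ge3$ with probabilities $1/4$, $1/4$ and $1/2$. This is a walk of the type studied in \cite{CHN}, with $\delta=k/2$. It grows like $t^{3/4}$ if $k=3$ and like $t/\log t$ if $k=4$. For $k=5,6,7$ it has stable fluctuations of order $t^{4/k}$ around $vt$, and for $k\ge8$ its fluctuations are Gaussian.
\end{Ex}

\begin{rmk}\
\begin{itemize}
\item[i.] The case $\delta<-1$ follows by reflection. We do not treat unbounded jumps, which are allowed in \cite{DP}, or quenched limits for $\delta\ge4$.
\item[ii.] Theorem \ref{quenched} contrasts with transient zero-speed random walks in random environment, which have averaged limits of the same form but no quenched ones \cite{PZ}.
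\item[iii.] The coupling in \cite{CHN} discards part of the drift, so it cannot detect the exponent $\delta/2$. We keep all the arrows in a mega vertex, and replace the comparison theorem of Holmes and Salisbury \cite{HS} by the least action principle \cite{DF,FLP}. This shows that a backtracking walk eats almost every cookie it passes. The walk leaves drift $\delta-1$ per unit length behind it, as in the nearest-neighbour case \cite{Z05,AO}. A long backtrack is therefore close to a Brownian motion perturbed at its extremum, a process that also appears for recurrent walks on strips \cite{Do}.
\end{itemize}
\end{rmk}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and intervals of indices consist of integers. A quantity is \emph{negligible} in $r$, written $\mathrm{neg}(r)$, if it is $O(r^{-A})$ for every $A$. An event is negligible if its probability is.

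\section{Arrow systems on mega vertices}
The \emph{mega vertices} are the connected sets $B_j=[Lj,Lj+L-1]\times\Gamma$, each with $m=L|\Gamma|\ge2$ sites. A step from $B_j$ ends in $B_{j-1}\cup B_j\cup B_{j+1}$. Write $B_I=\bigcup_{j\in I}B_j$, $o_j=(Lj,g_0)$ and $o_j'=(Lj+L-1,g_0)$.

From now on drifts are measured with the function $h(x,g)=x/L$. The total drift stored in $B_j$ is then bounded and has mean $\delta$. As in \cite{Z05}, $h(Y_t)$ minus the drift eaten by time $t$ is a $\P_\omega$-martingale. A mega vertex is \emph{clean} once all its cookies have been eaten.

Given $\omega$, let $\mathcal E(z,i)$, $i\ge1$, be independent sites with laws $q_i(z,\cdot)$. We call $\mathcal E(z,i)$ the $i$-th \emph{arrow} in the stack at $z$. A walk follows this arrow on its $i$-th departure from $z$. Under $\P$, the cookies and arrows of different mega vertices are i.i.d. up to translation. Almost surely each stack contains infinitely many arrows to each neighbour. Hence a walk that visits one site infinitely often visits all sites infinitely often.

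An \emph{input} for an interval $I$ is a finite sequence $a$ of sites of $B_I$; we write $a(z)$ for the multiplicity of $z$. To \emph{run} $a$ in $I$, release particles from these sites one after another, and let each follow the arrows not yet used until it leaves $B_I$. A finitely supported $u:B_I\to\Z_+$ \emph{covers} $a$ if
$$a(z)+\#\{(y,i):y\in B_I,\ i\le u(y),\ \mathcal E(y,i)=z\}\le u(z)\quad\text{for all }z\in B_I.$$

\begin{lem}[Least action principle]\label{least}
If $u$ covers $a$, then the run of $a$ terminates and uses at most $u(z)$ arrows at each $z$. The arrows used by a terminating run do not depend on the order of the input.
\end{lem}
\begin{proof}
Consider the first time that an arrow $\mathcal E(z,u(z)+1)$ is about to be used. There have been $u(z)+1$ releases or arrivals at $z$, which contradicts the covering inequality. For the second claim, note that the numbers of arrows used by a terminating run cover its input.
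\end{proof}

Orient a fixed spanning tree of $B_j$ towards $o'_j$, and add the step $o_j'\to o_{j+1}$. We call $B_j$ an \emph{$n$-funnel} if the first $n$ arrows at each of its sites follow this orientation. This has probability at least $\kappa^{nm}$, and it sends the first $n$ entering particles to $o_{j+1}$. A \emph{funnel} is a $1$-funnel. \emph{Left funnels}, which lead through $o_j$ to $o'_{j-1}$, are defined symmetrically.

Put $n_i=\lfloor(\kappa/4)^iK/m\rfloor$. We call $B_j$ \emph{$K$-mixing} if, for all neighbours $z,z'\in B_j$ and $0\le i<m$, more than $n_{i+1}$ of the first $n_i$ arrows at $z$ point to $z'$. By Hoeffding's inequality this fails with probability at most $Ce^{-cK}$. Suppose that $B_j$ is $K$-mixing, that more than $K$ of its arrows have been used, and that it contains no particle. Then some site has used at least $n_0$ arrows, and each site at distance $i$ from it has used at least $n_i$. So $B_j$ is clean, provided $K$ is large.

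\begin{prop}\label{clean}
There is $\eta_0\in(0,1/2)$ with the following property. For each interval $J$ with $|J|\le r$ there is an event $\mathcal B(J,r)$ which is determined by the arrows in $B_J$, increasing in $J$, and negligible in $r$ uniformly in $J$. Outside this event, if $[x,y]\subset J$ and a finite path following the arrows starts and ends to the left of $B_x$ and visits $B_y$, then it leaves at most $r^{1-\eta_0}$ of $B_x,\dots,B_y$ unclean.
\end{prop}
\begin{proof}
We may assume that $r$ is large. Let $K=\lceil\eps\log r\rceil$, with $\eps$ small. For $x<y$, let $W(x,y)$ be the event that there are inputs $a$ in $B_{x+1}$ and $a'$ in $B_y$, and a function $u$ on $B_{(x,y]}$, such that
\begin{itemize}
\item $|a|\le K$, and the run of $a$ in $(x,\infty)$ reaches $B_y$;
\item $u$ covers the union of $a$ and $a'$ in $(x,y]$, and $\sum_{z\in B_y}u(z)\le K$;
\item exactly $|a'|$ of the arrows counted by $u$ point into $B_{y+1}$.
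\end{itemize}
This event is determined by the arrows in $B_{(x,y]}$. We claim that
\begin{equation}\label{sumW}
\sum_{y\ge1}\P(W(0,y))\le e^{CK}.
\end{equation}

A \emph{pattern} $\pi$ consists of $a$, $a'$ and the lists of arrows counted by $u$ at the sites of $B_y$. Up to translation of the part in $B_y$, there are at most $e^{CK}$ patterns. We have $W(0,y)=\bigcup_\pi(A_{\pi,y}\cap E_{\pi,y})$, where $A_{\pi,y}$ says that the stacks in $B_y$ begin with the given lists, and $E_{\pi,y}$ is determined by the arrows in $B_{(0,y)}$.

Pair the listed arrows that point into $B_{y+1}$ with the elements of $a'$. If an arrow at $z$ is paired with $z'$, choose a nearest-neighbour path $z=z_0,\dots,z_k=z'$ in $B_y$ with $1\le k\le m$. Redirect the arrow to $z_1$, and append an arrow $z_i\to z_{i+1}$ to the list at $z_i$ for $1\le i<k$. Let $\widetilde A_{\pi,y}$ be the event that the stacks begin with the new lists. By ellipticity, $\P(\widetilde A_{\pi,y})\ge\kappa^{mK}\P(A_{\pi,y})$.

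On $\widetilde A_{\pi,y}\cap E_{\pi,y}$, the enlarged function $u$ covers $a$ and counts no arrow into $B_{y+1}$. By Lemma \ref{least}, the largest index $R(a)$ reached by the run of $a$ in $(0,\infty)$ is exactly $y$. By independence,
$$\P(A_{\pi,y}\cap E_{\pi,y})\le\kappa^{-mK}\P(R(a)=y).$$
Summing over $y$ and $\pi$ proves \eqref{sumW}. Choose $\eps$ so that $e^{CK}\le r^{1/8}$.

Let $\mathcal B_1$ be the event that $J$ contains $\lceil\sqrt r\rceil$ indices such that $W$ holds for every pair of them. With $k=\lceil r^{1/4}\rceil$, count the sequences $y_1<\dots<y_k$ in $J$ for which all $W(y_i,y_{i+1})$ hold. By independence and \eqref{sumW}, the expected count is at most $r\cdot r^{k/8}$. On $\mathcal B_1$ the count is at least $(r^{1/4}/2)^k$. So $\mathcal B_1$ is negligible.

Let $\mathcal B_2$ be the event that more than $r^{1-\eta_0}/2$ of the mega vertices in $J$ fail to be $K$-mixing. They fail independently, with probability at most $Cr^{-c\eps}$, so $\mathcal B_2$ is negligible for small $\eta_0$. Put $\mathcal B(J,r)=\mathcal B_1\cup\mathcal B_2$.

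Now take a path as in the statement. If it makes at most $K$ steps from each of $B_{x'}$ and $B_{y'}$, where $x\le x'<y'\le y$, then $W(x',y')$ holds. Indeed, take for $a$ and $a'$ its entrance sites into $B_{(x',y']}$ from the left and from the right, and for $u$ its numbers of departures. Outside $\mathcal B_1$ there are therefore at most $\sqrt r$ such mega vertices. Every other unclean mega vertex fails to be $K$-mixing.
\end{proof}

\section{Transience and cut times}\label{sec:cut}
We assume from now on that $\delta>1$. Let $b$ be the probability that the walk from $o_0$ never visits $B_{-1}$, and $b'$ the probability that the walk from $o_0'$ never visits $B_1$.

\begin{prop}\label{escape}
We have $b>0$. Almost surely, the walk from any site visits $B_j$ for all large $j$.
\end{prop}
\begin{proof}
We first show, without using the value of $\delta$, that
\begin{equation}\label{allreturn}
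\text{if $b=0$, then a.s. the run in $(0,\infty)$ of every input in $B_1$ terminates.}
\end{equation}
Release particles successively from $o_1$. All of them return to $B_0$, since otherwise making $B_0$ an $n$-funnel, for a suitable $n$, would give $b>0$. In particular every arrow of $B_1$ is eventually used. Fix an input $a$ in $B_1$. After any return, with conditional probability at least $\kappa^{m|a|}$, the next $|a|$ arrows at each site of $B_1$ are those of a left funnel. If they are not, wait until they have been used and try again. Thus for some $n$ the input consisting of $n$ copies of $o_1$ followed by $a$ terminates. Lemma \ref{least} gives \eqref{allreturn}.

Suppose that $b=0$, and release particles from $o_1$ until one reaches $B_n$. If at most $K$ steps have been made from $B_j$, where $1\le j<n$, then some input of size at most $K$ in $B_{j+1}$, run in $(j,\infty)$, reaches $B_n$. By \eqref{allreturn}, the probability of this tends to zero as $n-j\to\infty$. Using $K$-mixing and letting $K\to\infty$, we find that the expected number of unclean mega vertices in $[1,n)$ is $o(n)$. The expected drift eaten is thus $\delta n+o(n)$. Restarting at $o_1$ only increases $h$, so optional stopping bounds the same expectation by $n$. This contradicts $\delta>1$. Hence $b>0$.

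Next we show that $b'=0$. Let $A_n$ be the event that a particle from $o_0$, run alone in $[0,n]$, exits to the right, and a particle from $o_n'$, run alone, exits to the left. Approximating these two conditions by events in the two halves of the interval gives $\P(A_n)\to bb'$. On $A_n$, run both particles. By Lemma \ref{least} one exits at each end, whichever goes first. If also $B_{n+1}$ is a left funnel, then the largest index reached by the walk from $o_0$ before visiting $B_{-1}$ is exactly $n+1$. These events are disjoint for different $n$, so $\sum_n\P(A_n)<\infty$ and $b'=0$.

By the mirror image of \eqref{allreturn}, no walk tends to $-\infty$. A walk bounded to the right would therefore visit some site, and hence every site, infinitely often, which is impossible.
\end{proof}

We now build a stationary version of the regeneration structure of \cite{SZ,CHN}. Call $j$ a \emph{gate} if $B_{j-1}$ is a funnel and the walk from $o_j$ never visits $B_{j-1}$. By Proposition \ref{escape} and ergodicity, there are infinitely many gates in both directions. A walk started to the left of a gate $j$ enters $B_j$ at $o_j$, and from then on it coincides with the walk from $o_j$. Hence $X_t\to\infty$. Moreover the walks from $o_i$ stabilise, as $i\to-\infty$, to a bi-infinite path $\Xi$. This path is defined up to a shift of time, its law is translation invariant, and $Y$ eventually follows it.

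Let $T_j$ be the time at which $\Xi$ first enters $B_j$. The path up to $T_j$ is determined by the arrows to the left of $B_j$. Given $\omega$ and this path, the unused arrows are independent and have their prescribed laws. Both facts hold for the walk from $o_i$ and pass to the limit.

Call $j$ \emph{regular} if $\Xi_{T_j}=o_j$, and a \emph{cut} if in addition $\Xi$ never returns to $B_{j-1}$. Every gate is a cut. Put
$$\Q=\P(\,\cdot\mid 0\text{ is regular}),\qquad \hP=\P(\,\cdot\mid 0\text{ is a cut}).$$
Both are bounded by a multiple of $\P$. A \emph{slab} is the part of the path and of the environment between consecutive cuts. We write $\ell$ for its length in mega vertices, $\cT$ for its duration, and $f$ for the drift left uneaten in it.

The event that $0$ is a cut is the intersection of $\{0\text{ is regular}\}$ with an event of probability $b$ determined by $B_{[0,\infty)}$. So under $\hP$ the past and the future are independent. The sequence of slabs is stationary under $\hP$, hence i.i.d., and $\hE\ell=1/\P(0\text{ is a cut})<\infty$ by Kac's formula. Under $\Q$ the past has the same law as under $\hP$, and is independent of the environment in $B_{[0,\infty)}$. Splitting it at its own cuts gives i.i.d. \emph{slabs of the past}, which we number from right to left. Stationarity also gives, for any event $A$,
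\begin{equation}\label{palm}
\hE\,\#\{j\in[0,\ell):j\text{ is regular and the shift of $A$ to $j$ occurs}\}=\Q(A)/b .
\end{equation}

\begin{lem}\label{leftover}
$\hE f=(\delta-1)\hE\ell$.
\end{lem}
\begin{proof}
By the law of large numbers, the drift initially stored in a slab has mean $\delta\hE\ell$. Let the drift eaten in it have mean $d\,\hE\ell$. Stop the martingale of the walk from $o_0$ on hitting $B_{-1}\cup B_n$, and divide it by $n$. The result is centred and uniformly bounded. It converges to $1-d$ if the walk never visits $B_{-1}$, and to $0$ otherwise. Hence $d=1$.
\end{proof}

The \emph{excursion} at a regular index $j$ is the part of $\Xi$ between $T_j$ and $T_{j+G}$, where $j+G$ is the next regular index. Let $\tau$ be its duration, and let $B_{j-S}$ be the leftmost mega vertex it visits. We call $S$ its \emph{depth}. Unless another index is mentioned, we mean the excursion at $0$, and we put
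$$p(r)=\Q(S\ge r).$$
If $B_i$ is a funnel then $i+1$ is regular. Thus $G$ has an exponential tail, uniformly given $\omega$ and the past.

We shall use the following \emph{search from $j$}. Find the least $x>j$ such that $B_{x-1}$ is a funnel, and run the walk from $o_x$ until it visits $B_{x-1}$. This \emph{trial} is a piece of $\Xi$. If it never ends, then $x$ is a gate. Otherwise it fails, having covered some range $[x,y]$, and we repeat with $y+1$ in place of $j$. The trials are i.i.d. and succeed with probability $b$. Outside an event negligible in $r$, there are at most $\log^2r$ trials, and each wait for a funnel is at most $\log^2r$.

\begin{lem}\label{gap}
If $p(r)=O(r^{-\theta})$ for some $\theta>1$, then
$$\P(\text{no gate in }[1,n])\le n^{1-\theta+o(1)}\quad\text{and}\quad\hP(\ell>n)\le n^{-\theta+o(1)}.$$
\end{lem}
\begin{proof}
Condition on $B_{-1}$ being a funnel, and suppose that the trial from $o_0$ reaches $B_n$ and fails. Either there is no funnel in $[n/2,n)$, or the excursion at some $j>n/2$ has depth greater than $j$. The probability is at most $Ce^{-cn}+C\sum_{j>n/2}p(j)\le Cn^{1-\theta}$.

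If there is no gate in $[1,n]$, then, outside a negligible event, one of the first $\log^2n$ trials of the search from $0$ fails with range at least $n/(2\log^2n)$. This proves the first bound. The second follows from monotonicity and the identity $\P(\text{no cut in }[1,n])=\sum_{k\ge n}\hP(\ell>k)/\hE\ell$.
\end{proof}

\section{The depth of an excursion}
In this section we work under $\Q$ and set $T_0=0$. Let $\xi$ consist of $\omega$ and the path up to time $0$. Write $\Q^\xi=\Q(\,\cdot\mid\xi)$ and $p_\xi(r)=\Q^\xi(S\ge r)$. Let $\sigma_r$ be the first positive time at which $\Xi$ is in $B_{-r}$, let $S_t$ be the depth reached by time $t$, and let $D_t$ be the drift eaten between times $0$ and $t$. Finally, let $F(s)$ be the drift remaining in $B_{[-s,-1]}$ at time $0$.

\begin{lem}\label{typical}
There is $\eta_1>0$ such that, outside an event $\mathcal N_r$ negligible in $r$,
\begin{gather}
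G\le r^{1-\eta_1}\quad\text{and}\quad|D_t-F(S_t)|\le r^{1-\eta_1}\ \text{ for }0\le t\le\tau\wedge\sigma_{2r},\label{eaten}\\
F(s')-F(s)\ge-r^{1-\eta_1}\ \text{ for }0\le s\le s'\le2r.\label{monotone}
\end{gather}
\end{lem}
\begin{proof}
Exclude $\mathcal B([-2r,-1],2r)$ and $\{G>\log^2r\}$. Apply Proposition \ref{clean} to $\Xi$, from a gate far to the left until time $\sigma_s$, where $s\le2r$. From that time on, at most $Cr^{1-\eta_0}$ mega vertices in $[-s,-1]$ are unclean. This gives \eqref{eaten}.

Consider the $2r$ rightmost mega vertices of the $i$-th slab of the past, or all of them if the slab is shorter. Let $d_i$ be the number of unclean ones and $f_i'$ the drift left in them. The pairs $(d_i,f_i')$ are i.i.d. To bound $d_1$ we may work under $\hP$. The indices concerned form an interval $[j,-1]$ with $j\ge-2r$. In the search from $j$, every trial that starts to the left of $B_0$ fails before time $0$, since $0$ is the first cut after $j$. A union bound over $j$ shows that, outside a negligible event, $[j,-1]$ is covered by $O(\log^4r)$ indices and the ranges of at most $\log^2r$ failed trials. Apply Proposition \ref{clean} at the end of each of these trials. With $\eta=\eta_0/2$, it follows that $\{d_1>r^{1-\eta}\}$ is negligible.

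The variables $f_i'\one_{\{d_i\le r^{1-\eta}\}}$ are bounded in absolute value by $C\min(\ell_i,r^{1-\eta})$. Their variance is therefore at most $Cr^{1-\eta}$, and their mean tends to $\hE f>0$. By Bernstein's inequality, outside a negligible event, every sum of consecutive terms among the first $2r$ is at least $-r^{1-\eta/4}$. The two incomplete slabs in $F(s')-F(s)$ contribute $O(r^{1-\eta})$. This proves \eqref{monotone} for $\eta_1<\eta/4$.
\end{proof}

The next bound is rough, but it remains useful when the past contains a very long slab.

\begin{lem}\label{rough}
There are variables $e_s(\xi)\ge0$, with expectations negligible in $s$, such that
$$r\,p_\xi(r)\le Cs\,p_\xi(s)+e_s(\xi)\quad\text{for all }r\ge s\ge1.$$
\end{lem}
\begin{proof}
On $\{S\ge s\}$, consider the increment of the martingale $D_t-h(\Xi_t)$ between $\sigma_s$ and $\tau\wedge\sigma_{2s}\wedge T_s$. Its absolute value is at most $Cs$. Outside $\mathcal N_s$ it is at least $2s\one_{\{S\ge2s\}}-s-Cs^{1-\eta_1}$. Hence
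$$2s\,p_\xi(2s)\le(1+Cs^{-\eta_1})\,s\,p_\xi(s)+Cs\,\Q^\xi(\mathcal N_s).$$
Iterate, and take $e_s=C\sum_{k\ge0}2^ks\,\Q^\xi(\mathcal N_{2^ks})$.
\end{proof}

For $1\le w\le r$, let $V(r,w)$ be the event that $S\ge r$ and either $G>w$ or
$$|D_t-D_{\sigma_r}-(\delta-1)(S_t-r)|>w\quad\text{for some }t\in[\sigma_r,\tau\wedge\sigma_{2r}].$$
We use a discrete form of the martingales of Az\'ema and Yor \cite{AY}.

\begin{lem}\label{scale}
Let $P$ be $\Q$, or $\Q^\xi$ conditioned on an initial piece of the excursion that ends no later than $\sigma_r$. For $r\le R\le2r$,
$$\big|R^\delta P(S\ge R)-r^\delta P(S\ge r)\big|\le Cr^\delta\Big(\frac wr\,P(S\ge r)+P(V(r,w))\Big).$$
\end{lem}
\begin{proof}
On $\{S\ge r\}$, define the martingale
\begin{equation}\label{defN}
N_t=D_t-D_{\sigma_r}-h(\Xi_t)+(\delta-1)r,\qquad t\ge\sigma_r,
\end{equation}
and let $\nu=\tau\wedge\sigma_R\wedge T_r$. By Lemma \ref{exit} (see Appendix) and optional stopping, the sum $\sum_{\sigma_r\le t<\nu}S_t^{\delta-1}(N_{t+1}-N_t)$ has mean zero. Summation by parts turns it into
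$$S_\nu^{\delta-1}N_\nu-r^{\delta-1}N_{\sigma_r}-\sum_{s=r+1}^{S_\nu}\big(s^{\delta-1}-(s-1)^{\delta-1}\big)N_{\sigma_s}.$$
This is always $O(r^\delta)$, since $|N_t|\le Cr$ up to time $\nu$. Outside $V(r,w)$ we have $N_t=(\delta-1)S_t-h(\Xi_t)+O(w)$, and in particular $N_{\sigma_s}=\delta s+O(w)$. The last sum is then $(\delta-1)(S_\nu^\delta-r^\delta)+O(wr^{\delta-1})$, and the whole expression equals
$$-S_\nu^{\delta-1}h(\Xi_\nu)-r^\delta+O(wr^{\delta-1})=R^\delta\one_{\{S\ge R\}}-r^\delta+O(wr^{\delta-1}).$$
Take expectations.
\end{proof}

To estimate the error term, define
$$\psi(r,w)=\hP\Big(\max_{i\le r}\ell_i>w\ \text{ or }\ \max_{k\le r}\Big|\sum_{i\le k}\big(f_i-(\delta-1)\ell_i\big)\Big|>w\Big).$$

\begin{lem}\label{error}
Fix $\eps\in(0,1)$. For $4r^{1-\eta_1}\le w\le r$,
$$\Q(V(r,w))\le p(r)\psi(r,cw)+\frac{C\,\hP(\ell>cw)}{r}\Big(r^{2\eps}+\sum_{s=2^k\le r}s^2p(s)\Big)+\mathrm{neg}(r).$$
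\end{lem}
\begin{proof}
For any $s$, the slabs of the past that lie beyond the one containing $B_{-s}$ are i.i.d. and independent of $p_\xi(s)$.

Suppose that the slab containing $B_{-r}$ has length at most $cw$, and that the next $r$ slabs avoid the event in the definition of $\psi(r,cw)$. For small $c$, we then have $|F(s)-F(r)-(\delta-1)(s-r)|\le w/2$ on $[r,2r]$. Together with \eqref{eaten}, this excludes $V(r,w)$. The event that $S\ge r$ and the condition on the next $r$ slabs fails has probability $p(r)\psi(r,cw)$.

It remains to bound the expectation of $p_\xi(r)$ on the event that the slab containing $B_{-r}$ is longer than $cw$. Let $u<r$ be the number of mega vertices between this slab and $B_0$, and let $s_0$ be the least power of two above $r^\eps$.

If $u<s_0$, then one of the first $s_0$ slabs is longer than $cw$. By Lemma \ref{rough} with $s=s_0$, this case contributes at most $Cs_0^2\hP(\ell>cw)/r+\mathrm{neg}(r)$.

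If $s\le u<2s$ for a power of two $s\ge s_0$, then the long slab is among the $s$ slabs that follow the one containing $B_{-s}$. By Lemma \ref{rough} and independence, this case contributes at most $Cs^2p(s)\hP(\ell>cw)/r+\mathrm{neg}(r)$.
\end{proof}

\begin{prop}\label{depth}
There is $c_1\in(0,\infty)$ such that $p(r)\sim c_1r^{-\delta}$. Moreover $\hP(\ell>n)\le n^{-\delta+o(1)}$, and for every sufficiently small $\zeta>0$,
\begin{equation}\label{Vsmall}
\Q(V(r,r^{1-\zeta}))=O(r^{-\delta-\zeta}).
\end{equation}
\end{prop}
\begin{proof}
\emph{The exponent.} Suppose that $\hP(\ell>n)=o(n^{-\alpha})$ for some $\alpha\ge1$. This holds for $\alpha=1$ because $\hE\ell<\infty$. Take $1<\theta<\min(\delta,1+\alpha)$ with $\theta\ne2$, and $\eps\in(0,1)$ with $\theta+2\eps<1+\alpha$. Let $w=\rho r$, with $\rho$ small and fixed. By Lemma \ref{leftover} and the law of large numbers, $\psi(r,cw)\to0$. Lemmas \ref{scale} and \ref{error} give
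$$p(2r)\le\big(2^{-\delta}+C\rho+o(1)\big)p(r)+o(r^{-1-\alpha})\Big(r^{2\eps}+\sum_{s=2^k\le r}s^2p(s)\Big).$$
For $r$ a power of two, put $\Theta_r=1\vee\max_{s=2^k\le r}s^\theta p(s)$. The sum is at most $C\Theta_rr^{(2-\theta)_+}$, and $\theta+(2-\theta)_+\le1+\alpha$. Therefore
$$(2r)^\theta p(2r)\le\big(2^{\theta-\delta}+C\rho+o(1)\big)\Theta_r\le\Theta_r$$
for large $r$. Thus $p(r)=O(r^{-\theta})$, and by Lemma \ref{gap} we may replace $\alpha$ by any number below $\theta$. Repeating this argument, we obtain $p(r)\le r^{-\delta+o(1)}$ and $\hP(\ell>n)\le n^{-\delta+o(1)}$.

\emph{Existence of the limit.} Fix $1<\beta<\min(\delta,2)$, so that $\hE\ell^\beta<\infty$. The inequalities of Doob and of von Bahr and Esseen give $\psi(r,cw)\le Crw^{-\beta}$. Take $w=r^{1-\zeta}$ and $\eps=1/4$ in Lemma \ref{error}. The resulting bound is
$$r^{-\delta+o(1)}\big(r^{1-\beta+\beta\zeta}+r^{\delta\zeta-\min(1/2,\,\delta-1)}\big),$$
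which proves \eqref{Vsmall}. By Lemma \ref{scale}, $|R^\delta p(R)-r^\delta p(r)|\le r^{-\zeta+o(1)}$ uniformly in $R\in[r,2r]$. These errors are summable over dyadic scales, so $r^\delta p(r)$ has a finite limit $c_1$.

\emph{Positivity.} Take $\zeta<\min(\eta_1,1-1/\beta)$. For almost every $\xi$, the Marcinkiewicz--Zygmund law gives $F(s)=(\delta-1)s+o(s^{1/\beta})$. By Markov's inequality and the Borel--Cantelli lemma, also $\Q^\xi(\mathcal B([-2r,-1],2r))\le r^{-\delta-1}$ for all large $r$.

Fix such a $\xi$ and a large power of two $r_0$. Let $P$ be $\Q^\xi$ conditioned on the excursion beginning with a fixed nearest-neighbour path that cleans $B_{-1},\dots,B_{-r_0+1}$ in turn and then enters $B_{-r_0}$. This event has positive probability, and it involves no arrow in $B_j$ for $j\le-r_0$ or $j\ge1$. Hence $P(\mathcal B([-2r,-r_0],2r))\le r^{-\delta-1}$ for $r\ge r_0$, and the exponential bound on $G$ still holds. The proof of \eqref{eaten} now gives $P(V(r,r^{1-\zeta}))\le2r^{-\delta-1}$ for $r\ge r_0$.

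Put $u_k=2^{k\delta}P(S\ge2^kr_0)$. Then $u_0=1$, and by Lemma \ref{scale},
$$u_{k+1}\ge\big(1-C(2^kr_0)^{-\zeta}\big)u_k-C(2^kr_0)^{-1}.$$
If $r_0$ is large, then $u_k\ge1/2$ for all $k$. So $\liminf_k2^{k\delta}p_\xi(2^k)>0$ almost surely, and $c_1>0$ by Fatou's lemma.
\end{proof}

\section{The duration of a slab}
We pass from depth to duration by splitting an excursion when it first reaches a large depth. Kosygina and Mountford \cite{KM} split the branching process of the nearest-neighbour walk in the same way.

\begin{prop}\label{time}
There is $c_2\in(0,\infty)$ such that $\Q(\tau>t)\sim c_2t^{-\delta/2}$.
\end{prop}
\begin{proof}
Let $W$ be a Brownian motion started at $\delta$, with the variance $\varsigma^2$ of Lemma \ref{fclt} (see Appendix). A star will denote a running maximum. Let $\vartheta$ be the first zero of $W-(1-1/\delta)W^*$. Almost surely $0<\vartheta<\infty$, and this process takes negative values immediately after $\vartheta$. We claim that
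\begin{equation}\label{after}
(\tau-\sigma_r)/r^2\Rightarrow\vartheta\quad\text{under }\Q(\,\cdot\mid S\ge r).
\end{equation}

Fix $A=2^k$. Stop the martingale \eqref{defN} at $\tau\wedge\sigma_{Ar}\wedge T_r$, and continue it with independent steps $\pm\varsigma$. By Lemma \ref{fclt}, its diffusive rescaling converges to $W$. By Proposition \ref{depth}, with conditional probability tending to one, none of the events $V(2^ir,(2^ir)^{1-\zeta})$, $0\le i<k$, occurs. In that case $G=o(r)$ and, until $\tau\wedge\sigma_{Ar}$,
$$N_t=(\delta-1)S_t-h(\Xi_t)+o(r),\qquad N_t^*=\delta S_t+o(r).$$
Thus $N_t-(1-1/\delta)N_t^*=-h(\Xi_t)+o(r)$. If $S<Ar$, then for any fixed $\eps>0$ and large $r$, the time $\tau$ lies between the first passages of this process below $\eps r$ and below $-\eps r$. Since $\Q(S\ge Ar\mid S\ge r)\to A^{-\delta}$, we obtain \eqref{after} by letting $\eps\to0$ and $A\to\infty$.

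Next we show that
\begin{equation}\label{before}
\Q(\sigma_r\wedge\tau>u)\le Cr^{-\delta}e^{-cu/r^2}+\mathrm{neg}(r)\quad\text{for }u\ge r^2.
\end{equation}
Let $r_i=\lceil2^{-i}r\rceil$, and let $i_0$ be the first index with $r_i\le\sqrt r$. By Lemma \ref{exit}, outside a negligible event, $G\le\sqrt r$ and $\sigma_{r_{i_0}}\wedge\tau\le u/2$. If then $\sigma_r\wedge\tau>u$, there is $i<i_0$ such that $S\ge r_{i+1}$ and the walk stays in $B_{[-r_i,r_i]}$ for $2^{-i-2}u$ steps after $\sigma_{r_{i+1}}$. This has probability at most $C2^{i\delta}r^{-\delta}\exp(-c2^iu/r^2)$. Summing over $i$ gives \eqref{before}.

Let $\Theta=\sup_{x>0}x^{\delta/2}P(\vartheta>x)\in(0,\infty]$. Take $r=\lceil\eps\sqrt t\rceil$ and $u=\eps t$, where $0<\eps<1/2$. By \eqref{after} and \eqref{before},
$$\limsup_{t\to\infty}t^{\delta/2}\Q(\tau>t)\le c_1\eps^{-\delta}P\big(\vartheta>(1-2\eps)\eps^{-2}\big)+C\eps^{-\delta}e^{-c/\eps}.$$
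So the upper limit is finite and, letting $\eps\to0$, at most $c_1\Theta$. For every $\eps>0$, \eqref{after} shows that the lower limit is at least $c_1\eps^{-\delta}P(\vartheta>\eps^{-2})$. Hence $\Theta<\infty$ and the limit is $c_2=c_1\Theta$.
\end{proof}

Deep excursions do not cluster, even for two walks in the same environment. Let $A_j=A_j(r)$ be the event that $j$ is regular and its excursion has depth at least $r$. Let $\Delta_r$ be the number of such excursions in a slab.

\begin{lem}\label{cluster}
There is $\eta_2>0$ such that $\hE(\Delta_r-1)_+\le Cr^{-\delta-\eta_2}$ and, for all $n$,
$$\E\Big[\P_\omega\Big(\bigcup_{0\le j<n}A_j\Big)^2\Big]\le Cnr^{-\delta}\big(r^{-\eta_2}+nr^{-\delta}\big).$$
\end{lem}
\begin{proof}
Let $k=\lceil r^{1/4}\rceil$. Lemma \ref{rough} with $s=k$ gives
\begin{equation}\label{cond}
\P(A_j\mid\omega,\ \Xi\text{ up to }T_j)\le Cr^{-3/4}+e,
\end{equation}
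where $e\ge0$ has negligible expectation. The event $A_0\cap\{G\le k\}$ differs from $A_0$ by a negligible event and is determined by $B_{(-\infty,k)}$. The event that $(k,2k]$ contains no gate is determined by $B_{[k,\infty)}$, and has probability at most $k^{1-\delta+o(1)}$ by Lemma \ref{gap}.

If $A_0$ and $A_j$ occur in the same slab, with $j>0$, then either $j\le2k$ or $(k,2k]$ contains no gate. The event $A_0\cap\{j\text{ is regular}\}$ is known at time $T_j$. By \eqref{cond} and independence, the probability that $A_0$ occurs together with such an $A_j$ is at most
$$Cp(r)\big(kr^{-3/4}+k^{1-\delta+o(1)}\big)+\mathrm{neg}(r).$$
The first bound follows from \eqref{palm}.

For the second, take another arrow system, conditionally independent given $\omega$, and mark its events with primes. By symmetry and stationarity, the left side is at most $2n\,\P(A_0\cap\bigcup_{0\le j<n}A_j')$. For $j\le2k$, \eqref{cond} gives
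$$\P(A_0\cap A_j')=\E[\P_\omega(A_0)\P_\omega(A_j)]\le Cr^{-3/4}p(r)+\mathrm{neg}(r).$$
Let $E$ be the event that the second system has no gate in $(k,2k]$, or that $A_j'$ occurs for some $2k<j<n$. The path after a gate does not depend on anything to its left, so $E$ is determined by $B_{[k,\infty)}$. It is thus independent of $A_0\cap\{G\le k\}$, and $\P(E)\le k^{1-\delta+o(1)}+np(r)$. Adding the contributions completes the proof.
\end{proof}

\begin{prop}\label{slab}
$\hP(\cT>t)\sim(c_2/b)\,t^{-\delta/2}$.
\end{prop}
\begin{proof}
Put $r=\lceil t^{1/2-2\eps}\rceil$ and $n=\lceil t^{1/2+\eps}\rceil$, and call an excursion deep if its depth is at least $r$. For small $\eps$, Proposition \ref{depth} and Lemma \ref{cluster} show that $\hP(\ell>n)$ and $\hE(\Delta_r-1)_+$ are $o(t^{-\delta/2})$. By \eqref{palm},
$$\hP(\cT>t)\ge b^{-1}\Q(\tau>t,\ S\ge r)-\hE(\Delta_r-1)_+ .$$
Since $\Q(\tau>t,\ S<r)$ is negligible by \eqref{before}, this gives the lower bound.

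For the upper bound we may assume that $\ell\le n$ and $\Delta_r\le1$. Outside a negligible event, for every $j\in[0,n]$ there is a regular index in $(j,j+r]$, and the path leaves $B_{[j-r,j+2r]}$ within $r^2t^{\eps/2}$ steps after $T_j$ (Lemma \ref{exit}). Divide the excursions of the slab that are not deep into at most $n/r+2$ groups of consecutive excursions, with the starting indices of each group in an interval of length $r$. Each group lasts at most $r^2t^{\eps/2}$, so together they last at most $Ct^{1-\eps/2}$. If $\cT>t$, some excursion must therefore last longer than $t-Ct^{1-\eps/2}$. Apply \eqref{palm} and Proposition \ref{time}.
\end{proof}

\section{Limit laws}
\begin{proof}[Proof of Theorem \ref{main}]
Transience was proved in Section \ref{sec:cut}. Under $\P$, the slabs of $\Xi$ after the first positive cut are i.i.d. with law $\hP$. Let $J_n$ be the number of them completed before the first coordinate reaches $n$, so that $J_n/n\to1/(L\hE\ell)$ a.s. The walk $Y$ eventually follows $\Xi$, and the law of the slab covering a given index does not depend on that index. Hence, for any constants $\mu_n\ge0$,
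$$H_n-\mu_nn=\sum_{i\le J_n}(\cT_i-\mu_nL\ell_i)+O_{\P}(1+\mu_n).$$
Take $\mu_n=0$ if $\delta<2$, $\mu_n=\mu(n):=\hE[\cT\wedge n]/(L\hE\ell)$ if $\delta=2$, and $\mu_n=1/v:=\hE\cT/(L\hE\ell)$ if $\delta>2$.

The maximum over $k\le n$ of $|\sum_{i\le k}(\ell_i-\hE\ell)|$ is $O_\P(n^{3/4})$ if $\delta=2$, and $O_\P(\sqrt n)$ if $\delta>2$. For $\delta\le4$ we may therefore replace $\ell_i$ by its mean, at a cost $o_\P(a_n)$. By Proposition \ref{slab}, $\cT$ is in the domain of attraction of a stable law of the stated type, with norming $a_n$. For $\delta>4$, the variable $\cT-L\ell/v$ has finite variance. This variance is positive, since slabs of length one can have different durations. In all cases the functional limit theorem for i.i.d. sums (see \cite[Chapter 4]{Wh}) allows us to replace $J_n$ by $n/(L\hE\ell)$, and yields the limits for $H_n$.

For the running maximum $X^*$ we have $\{X_t^*<n\}=\{H_n>t\}$. Take $n\sim xt^{\delta/2}$ in case i and $n=vt+xa_t+O(1)$ in case iii. This gives the stated limits for $X^*_t$. In case ii, Proposition \ref{slab} gives $x\mu'(x)\to a>0$, where $\mu'$ is the right derivative. Thus $\chi(t)\sim t/(a\log t)$, and $n=\chi(t)+xt/\log^2t+O(1)$ satisfies $(t-n\mu(n))/n\to-a^2x$, as required.

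Finally, $\ell_i=o(i^{1/\beta})$ a.s. for every $\beta<\delta$. So $X_t^*-X_t=o((X_t^*)^{1/\beta})$ a.s., and this difference does not affect any of the limits. The law of large numbers gives $X_t/t\to v$ in case iii.
\end{proof}

The quenched result rests on a second moment estimate for two walks in one environment, in the spirit of \cite{BoS}.

\begin{proof}[Proof of Theorem \ref{quenched}]
It suffices to treat $H_n$, since the passage to $X_t$ above also works under $\P_\omega$. Let $N$ run through the powers of two. Fix a small $\gamma>0$, and put $\eps=\gamma/32$ and $t=N^{2/\delta-\eps}$. As $\delta<4$, we may assume that $t\ge\sqrt N$. Call a slab \emph{slow} if $\cT>t$.

\emph{Slabs that are not slow.} Let $\bar\mu_N=\hE[\cT;\cT\le t]/(L\hE\ell)$, so that $\bar\mu_N\le N^{(2/\delta-1)_++o(1)}$. By Proposition \ref{slab},
$$N\,\hE[\cT^2;\cT\le t]\le Ca_N^2N^{-\eps(2-\delta/2)}.$$
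Kolmogorov's inequality and the Borel--Cantelli lemma show that the first $N$ centred partial sums of $\cT_i\one_{\{\cT_i\le t\}}$ are a.s. uniformly $o(a_N)$. Those of $\ell_i$, and also $\max_{i\le N+1}\ell_i$, are a.s. $o(N^{1/\beta})$ for $1<\beta<\min(\delta,2)$. We can choose $\beta$ so that $\bar\mu_NN^{1/\beta}=o(a_N)$. Hence, a.s. and uniformly in $n\in[N,2N]$, the difference $H_n-\bar\mu_Nn$ is within $o(a_N)$ of the time spent in slow slabs before $H_n$.

\emph{Localisation of slow slabs.} Cover $[0,N]$ by $O(N^\gamma)$ consecutive intervals $I_1,I_2,\dots$ of $k=\lceil N^{1-\gamma}\rceil$ indices. Run a walk from $o_{\min I_i}$ until it leaves $B_{I_i}$ to the right, putting it back at its starting point whenever it leaves to the left. Split this finite path at its own cuts. Let $U_i$ be the total duration of the pieces that last longer than $t$ and have length greater than $3N^{1/10}$. Each $U_i$ is determined by the arrows in $B_{I_i}$. So these variables are independent under $\P_\omega$ and i.i.d. under $\P$.

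Except with probability $N^{-(\delta-1)/10+o(1)}$, the interior of $I_i$ contains a gate within distance $N^{1/10}$ of each end. Between these gates the finite path coincides with $\Xi$ and has the same cuts, and the pieces outside them do not count in $U_i$. By Lemma \ref{exit}, outside a negligible event, every slow slab starting in $[0,2N]$ has length at least $N^{1/\delta-\eps}>3N^{1/10}$. For small $\gamma$, the Borel--Cantelli lemma shows that a.s., for large $N$, each $U_i$ is the total duration of the slow slabs meeting $I_i$, and these slabs lie inside $I_i$. Let $I_{i(n)}$ be the interval containing $\lfloor n/L\rfloor$. We obtain, a.s. and uniformly in $n\in[N,2N]$,
\begin{equation}\label{approx}
\Big|H_n-\bar\mu_Nn-\sum_{i<i(n)}U_i\Big|\le U_{i(n)}+o(a_N).
\end{equation}

\emph{Second moment.} Consider the search from the left end of a slow slab in $I_i$. Outside a negligible event, one of its failed trials in the slab has range at least $N^{1/\delta-\eps}/(2\log^2N)$, and consecutive funnels in $I_i$ are at most $\log^2N$ apart. The slab then contains an excursion of depth at least $r=\lceil N^{1/\delta-2\eps}\rceil$. Note that $kr^{-\delta}\le CN^{-3\gamma/4}$. Put $\pi_i=\P_\omega(U_i>0)$. By Lemma \ref{cluster}, if $\gamma$ is small,
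\begin{equation}\label{second}
\E\pi_i^2\le CN^{-3\gamma/4}\big(r^{-\eta_2}+N^{-3\gamma/4}\big)+N^{-(\delta-1)/10+o(1)}\le CN^{-3\gamma/2}.
\end{equation}
In particular $\sum_i\pi_i^2\to0$ a.s.

\emph{Conclusion.} Fix $\lambda\in\mathbb R$, and let $\varphi_i=\E_\omega e^{\mathrm i\lambda U_i/a_N}$ and $\bar\varphi=\E\varphi_i$. The $\varphi_i$ are i.i.d. and $|\varphi_i-1|\le2\pi_i$. By \eqref{second}, Kolmogorov's inequality and the Borel--Cantelli lemma, $\max_j|\sum_{i\le j}(\varphi_i-\bar\varphi)|\to0$ a.s. Also
$$\Big|\prod_{i\le j}\varphi_i-\exp\sum_{i\le j}(\varphi_i-1)\Big|\le\sum_i|\varphi_i-1|^2\to0,$$
and the same holds with $\bar\varphi$ in place of each $\varphi_i$. Thus $\max_j|\prod_{i\le j}\varphi_i-\bar\varphi^j|\to0$ a.s. Since $\max_i\pi_i\to0$ a.s. and $\E\pi_i\to0$, \eqref{approx} yields
$$\max_{N\le n\le2N}\big|\E_\omega e^{\mathrm i\lambda H_n/a_N}-\E e^{\mathrm i\lambda H_n/a_N}\big|\to0\quad\text{a.s.}$$
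By Fubini's theorem, for almost every $\omega$ this holds for almost every $\lambda$. Almost everywhere convergence of characteristic functions to a characteristic function implies weak convergence. Apply this, together with Theorem \ref{main}, along any sequence of values of $n$ for which $n/N$ converges. Every sequence has such a subsequence, so the quenched limit exists and equals the averaged one.
\end{proof}

\section*{Appendix}
Both lemmas hold conditionally on $\omega$ and on the path up to a stopping time, uniformly in these data. We count time from that stopping time, and write $N_t$ for the drift eaten minus the increment of $h$.

\begin{lem}\label{exit}
The probability that the walk stays for $u$ steps in a given interval of $s$ mega vertices is at most $Ce^{-cu/s^2}$.
\end{lem}
\begin{proof}
Until the exit time, $|N_t|\le Cs$. By ellipticity each increment has conditional variance at least $c$, so the expected exit time is at most $Cs^2$. Apply Markov's inequality to successive periods of length $2Cs^2$.
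\end{proof}

\begin{lem}\label{fclt}
There is $\varsigma>0$ with the following property. Fix $A$, and stop $N$ at a stopping time before which the walk stays in a given interval of at most $Ar$ mega vertices. Continue it with independent symmetric steps $\pm\varsigma$. Then $(N_{\lfloor r^2u\rfloor}/r)_{u\ge0}$ converges in law, as $r\to\infty$, to a Brownian motion of variance $\varsigma^2$.
\end{lem}
\begin{proof}
Under $q_0$ the second coordinate is an irreducible Markov chain on $\Gamma$, with transition matrix $\Pi$. Let $V(g)>0$ be the variance of the increment of $h$ from $(x,g)$, and let $\varsigma^2$ be the stationary mean of $V$. There is a function $\phi$ on $\Gamma$ with $V-\varsigma^2=\phi-\Pi\phi$.

Only $O(r)$ steps use a cookie. Hence the predictable quadratic variation of $N$ at time $n$ equals $\varsigma^2n$, plus a martingale with bounded increments, plus $O(r)$. At time $\lfloor r^2u\rfloor$ it is therefore $\varsigma^2r^2u+o(r^2)$ in probability. A sequence of martingales whose jumps tend to zero uniformly, and whose predictable quadratic variations converge in probability to $\varsigma^2u$, converges to Brownian motion of variance $\varsigma^2$ \cite[Theorem 7.1.4]{EK}.
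\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} G. Amir and T. Orenshtein, Excited mob, \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{AY} J. Az\'ema and M. Yor, Une solution simple au probl\`eme de Skorokhod, \emph{S\'eminaire de Probabilit\'es XIII}, Springer, 1979.
\bibitem{BS2} A.-L. Basdevant and A. Singh, Rate of growth of a transient cookie random walk, \emph{Electron. J. Probab.} 13 (2008).
\bibitem{BW} I. Benjamini and D. B. Wilson, Excited random walk, \emph{Electron. Commun. Probab.} 8 (2003).
\bibitem{BoS} E. Bolthausen and A.-S. Sznitman, On the static and dynamic points of view for certain random walks in random environment, \emph{Methods Appl. Anal.} 9 (2002).
\bibitem{CHN} A. Collevecchio, K. Hamza and T.-M. Nguyen, Long range one-cookie random walk with positive speed, \emph{Stochastic Process. Appl.} (2021).
\bibitem{DP} B. Davis and J. Peterson, Excited random walks with non-nearest neighbor steps, \emph{J. Theoret. Probab.} 30 (2017).
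\bibitem{DF} P. Diaconis and W. Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).
\bibitem{Do} D. Dolgopyat, Central limit theorem for excited random walk in the recurrent regime, \emph{ALEA} 8 (2011).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FLP} A. Fey, L. Levine and Y. Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} 138 (2010).
\bibitem{HS} M. Holmes and T. S. Salisbury, A combinatorial result with applications to self-interacting random walks, \emph{J. Combin. Theory Ser. A} 119 (2012).
\bibitem{KM} E. Kosygina and T. Mountford, Limit laws of transient excited random walks on integers, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).
\bibitem{KP} E. Kosygina and J. Peterson, Excited random walks with Markovian cookie stacks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).
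\bibitem{KZ08} E. Kosygina and M. P. W. Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} 13 (2008).
\bibitem{KZ13} E. Kosygina and M. P. W. Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013).
\bibitem{Ng} T.-M. Nguyen, Speed of excited random walks with long backward steps, \emph{J. Stat. Phys.} (2022).
\bibitem{PZ} J. Peterson and O. Zeitouni, Quenched limits for transient, zero speed one-dimensional random walk in random environment, \emph{Ann. Probab.} 37 (2009).
\bibitem{SZ} A.-S. Sznitman and M. P. W. Zerner, A law of large numbers for random walks in random environment, \emph{Ann. Probab.} 27 (1999).
\bibitem{Wh} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.
\bibitem{Z05} M. P. W. Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} 133 (2005).
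\bibitem{Z06} M. P. W. Zerner, Recurrence and transience of excited random walks on $\Z^d$ and strips, \emph{Electron. Commun. Probab.} 11 (2006).
\end{thebibliography}
\end{document}
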